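\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fol}{\text{\rm F\o l}}
\newcommand{\eps}{\varepsilon}

\title{Isolated orders and F\o lner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a finitely generated group has infinitely many left orders and one of them is isolated, then either the group is non-amenable or its F\o lner function grows faster than every iterated exponential. This answers a question of Navas negatively for all amenable groups whose F\o lner function is bounded by an iterated exponential. We also prove that such a group has no isolated circular order unless it is solvable.
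\end{abstract}

\maketitle

\section{Introduction}

The left orders on a countable group $G$ form a compact, metrizable and totally disconnected space $LO(G)$, and so do the circular orders, whose space is denoted by $CO(G)$. A basic problem is to decide when these spaces have isolated points. The groups for which $LO(G)$ is finite and non-empty were classified by Tararin, and they are solvable. We are concerned with the other groups.

Isolated left orders exist on braid groups \cite{DD}, on many amalgamated products \cite{Ito}, and on $F_{2n}\times\ZZ$ \cite{MR,Su}. Matsumoto \cite{Mat} and Jibiki and Maruyama \cite{JM} constructed infinite families of isolated circular orders on free products of cyclic groups, and of isolated left orders on their central extensions. All these groups contain non-abelian free subgroups. Navas asked whether an amenable example exists.

\medskip
\noindent\textbf{Question} (\cite[Question 5]{NavICM})\textbf{.}
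Can a finitely generated amenable group have an isolated left order and infinitely many left orders?
\medskip

The closest result we know is the theorem of Rivas and Tessera \cite{RT} that no countable virtually solvable group has this property. Their proof relies on the structure of solvable groups. We give an obstruction which uses only isoperimetry.

Let $\Fol_K$ be the F\o lner function of a finitely generated group $K$. If $K$ is non-amenable, then $\Fol_K(x)=\infty$ for large $x$. Set $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$, and consider the condition
\begin{equation}\tag{F}
\text{for every $j$, we have $\Fol_K(x)\geq\exp_j(x)$ for all sufficiently large $x$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be a countable group which has infinitely many left orders, one of which is isolated. Then some finitely generated subgroup of $G$ satisfies (F). If $G$ is finitely generated, then $G$ itself satisfies (F).
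\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ be a countable group such that the F\o lner function of each finitely generated subgroup is bounded by some iterated exponential. Then $LO(G)$ is finite or a Cantor set.
\end{corollary}

The hypothesis of Corollary \ref{cor:main} holds for virtually solvable groups, by the Magnus embedding and the estimates for wreath products in \cite{Ers}. Hence we recover the theorem of Rivas and Tessera. It also holds for many groups which are not elementary amenable, such as the Basilica group and all other groups generated by bounded automata \cite{BKN}, and for wreath products of such groups. For circular orders we obtain the following.

\begin{theorem}\label{thm:circ}
Let $G$ be as in Corollary \ref{cor:main}. If $G$ has an isolated circular order, then $G$ is solvable.
\end{theorem}

We do not settle the question of Navas in full. F\o lner functions can grow arbitrarily fast, even among elementary amenable groups \cite{OO}, and Theorem \ref{thm:main} says nothing about amenable groups which satisfy (F).

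In Section \ref{sec:par} we show that an isolated order yields an action on the line with a parabolic fixed point whose stabilizer is small. This step builds on the Conradian soul of Navas \cite{NavDyn} and on the dynamical study of isolated orders in \cite{MR,Mat}. In Section \ref{sec:fol} we prove a dichotomy. Either the action has elements which are close to the identity in a combinatorial sense, or every F\o lner set contains an exponentially smaller one. In the first case the parabolic element allows us to take logarithms of the ranks in a F\o lner set as many times as we like. The idea of bounding a F\o lner function by repeated logarithms is due to Moore \cite{Moore}, who used it for Thompson's group $F$. We take logarithms by means of the function $\delta$ from the stepping-up argument in Ramsey theory \cite{EHR}.

\section{Preliminaries}

A \emph{section} of a group is a quotient of a subgroup. All actions on $\RR$ are by orientation-preserving homeomorphisms, and they need not be faithful.

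\subsection{Left orders}
General references are \cite{DNR,KM}. A left order is isolated if and only if it is the only left order for which the elements of some finite set are positive. A left order is \emph{Conradian} if and only if, whenever $C_1<C_2$ are consecutive convex subgroups, $C_1$ is normal in $C_2$ and the quotient is Archimedean. A \emph{Tararin group} is a left-orderable group with finitely many left orders.

\begin{theorem}[Tararin, see \cite{KM}]\label{thm:tar}
A Tararin group $H$ has a series $1=H_0<H_1<\dots<H_k=H$ of normal subgroups whose quotients are torsion-free abelian of rank one. For $1\le i<k$, conjugation by some element of $H_{i+1}$ reverses the order of $H_i/H_{i-1}$. For every left order on $H$, the convex subgroups are exactly the $H_i$. In particular, a left order on $H$ is Conradian and is determined by one sign for each quotient.
\end{theorem}

We call $k$ the \emph{length} of $H$. The groups $H_i$ and $H/H_i$ are again Tararin groups.

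\begin{theorem}[{\cite[Proposition 4.1]{NavDyn}}]\label{thm:con}
A countable group with an isolated Conradian order is a Tararin group.
\end{theorem}

Let $\prec$ be a left order on a group $C$ acting on $\RR$, and let $y\in\RR$. We define a left order $\prec_y$ by declaring $g\prec_y h$ if $gy<hy$, or if $gy=hy$ and $g\prec h$. The stabilizer of $y$ is convex for $\prec_y$. Consequently, when a Tararin group $H$ acts on $\RR$, every point stabilizer is one of the $H_i$.

\subsection{Actions on the line}
\begin{lemma}\label{lem:prox}
Let a finitely generated amenable group act minimally on $\RR$, and suppose that some element has a fixed point but does not act trivially. Then every compact interval can be mapped into every non-empty open interval.
\end{lemma}

\begin{proof}
We use the standard trichotomy for minimal actions on the line (see \cite{DNR} or \cite[Section 1]{NavICM}). Either the conclusion holds, or there is an invariant Radon measure, or the action commutes with a homeomorphism without fixed points. In the last case the group acts on a circle, so amenability again gives an invariant Radon measure on $\RR$. A minimal action with such a measure is conjugate to an action by translations, which is excluded.
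\end{proof}

\subsection{F\o lner functions}
Let $S$ be a finite symmetric generating set of $K$. A non-empty finite set $\Phi\subset K$ is \emph{$\eps$-F\o lner} if $|\Phi s\setminus\Phi|\le\eps|\Phi|$ for every $s\in S$. The value $\Fol_K(x)$ is the least size of a $(1/x)$-F\o lner set. We use two standard facts.
\begin{enumerate}[(1)]
\item If $K'$ is a finitely generated section of $K$, then $\Fol_{K'}(x)\le\Fol_K(\lambda x)$ for some constant $\lambda$ \cite{Ers}. Hence (F) does not depend on $S$, and it passes from $K'$ to $K$.
\item If $K$ has exponential growth, then $\Fol_K$ grows at least exponentially \cite{CS}.
\end{enumerate}

\section{Parabolic points}\label{sec:par}

\begin{definition}
Let $C$ act minimally on $\RR$, let $o\in\RR$, and let $H$ be the stabilizer of $o$. The action is \emph{parabolic} at $o$ if there are $f\in H$ and an $H$-invariant open interval $I\ni o$, possibly unbounded, such that
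\[
fy>y\quad\text{for every } y\in I\setminus\{o\}.
\]
We write $L$ and $R$ for the left and right components of $I\setminus\{o\}$. An element $z\in C$ is \emph{linking} if $zo\in R$ and $z^{-1}o\in L$.
\end{definition}

Thus $z$ is linking when $o<zo$ and each of these two points lies in the interval, $I$ or $zI$, attached to the other. Note that $f^iy\to o$ as $i\to+\infty$ for $y\in L$, and as $i\to-\infty$ for $y\in R$.

\subsection{Construction of a parabolic action}

\begin{proposition}\label{prop:par}
Let $G$ be as in Theorem \ref{thm:main}. Then some subgroup of $G$ has an action which is parabolic at a point whose stabilizer is a Tararin group.
\end{proposition}

\begin{proof}
Let $\prec$ be an isolated order. If $C_1<C_2$ are consecutive convex subgroups, then reversing the signs on $C_2\setminus C_1$ gives another left order. Hence $\prec$ has only finitely many convex subgroups. Any left order on a convex subgroup extends to $G$ without changing the other signs, so the restriction of $\prec$ to a convex subgroup is isolated. Take consecutive convex subgroups $H<C$ such that $LO(H)$ is finite and $LO(C)$ is infinite. By Theorems \ref{thm:tar} and \ref{thm:con},
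\begin{equation}\label{eq:notconr}
\text{it is not the case that $H$ is normal in $C$ with Archimedean quotient.}
\end{equation}

Consider the ordered set $C/H$ with base point $o=H$. Suppose that $o$ has a successor. The points at finitely many steps from $o$ form a convex set whose stabilizer is a convex subgroup larger than $H$. So $C/H$ has the order type of $\ZZ$, contrary to \eqref{eq:notconr}. Hence $C/H$ is densely ordered, and $C$ acts on its completion $\RR$. This action is minimal. Indeed, a proper non-empty closed invariant set would miss $o$, and the stabilizer of the complementary interval containing $o$ would be a convex subgroup strictly between $H$ and $C$.

We claim that $\prec_y$ differs from $\prec$ on $C$ for all $y\ne o$ close to $o$. Suppose that the two orders agree. Then the convex hull of $Hy$ has interior disjoint from its translates by $C\setminus H$, so it is a point by minimality. The stabilizer of $y$ is a proper convex subgroup, and hence equals $H$. Therefore $go\mapsto gy$ extends to a homeomorphism of $\RR$ which commutes with $C$. The centralizer of a minimal action acts freely. If such points $y$ accumulate at $o$, then H\"older's theorem shows that the centralizer is conjugate to a dense group of translations. Then $C$ also acts by translations, contrary to \eqref{eq:notconr}. This proves the claim.

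Take a finite set of positive elements which determines $\prec$ on $C$. Those outside $H$ move every point near $o$ to the right. By the claim, there is an open interval $U\ni o$ such that
\begin{equation}\label{eq:differ}
\text{$\prec_y$ and $\prec$ differ on $H$ for every $y\in U\setminus\{o\}$.}
\end{equation}
In particular $H$ fixes no point of $U\setminus\{o\}$, and its length $k$ is positive. Let $L$ and $R$ be the components of the complement of the fixed point set of $H$ which are adjacent to $o$. Let $b\in H\setminus H_{k-1}$ be positive. Since point stabilizers in $H$ are among the $H_i$, the element $b$ has no fixed point in $L\cup R$.

Suppose that $by>y$ for some $y\in L\cup R$, and let $H_i$ be the stabilizer of $y$ in $H$. For every $h\in H$, the orders $\prec_{hy}$ and $\prec$ agree on $H_i$ and give the same sign to $H/H_{k-1}$. Using the order-reversing elements in Theorem \ref{thm:tar}, from the top down, we can choose $h$ so that they give the same sign to every quotient. Conjugation by $b^2$ preserves all these signs. After multiplying $h$ on the left by an even power of $b$, we may therefore assume that $hy\in U$. This contradicts \eqref{eq:differ}.

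Hence $f=b^{-1}$ and $I=L\cup\{o\}\cup R$ have the required properties.
\end{proof}

\subsection{Reduction of the stabilizer}

\begin{lemma}\label{lem:restrict}
Let the action of a countable group $C$ be parabolic at $o$. Let $C'$ be generated by a subgroup of $H$ containing $f$ and by elements $a,c$ with $ao\in L$ and $co\in R$. Then the completion of the ordered set $C'o$ is a line, and the action of $C'$ on it is parabolic at $o$, with respect to $f$ and the convex hull $I'$ of $I\cap C'o$.
\end{lemma}

\begin{proof}
The points $f^iao$ and $f^ico$ accumulate at $o$ from both sides, so $C'o$ is densely ordered and has no endpoints. These points also show that $f$ moves every point of $I'\setminus\{o\}$ to the right. Each generator sends $I'$ to an interval meeting $I'$. Hence the translates of $I'$ have connected union, and they cover the line. Every orbit meets $I'$ and therefore has $o$ in its closure, so the action is minimal.
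\end{proof}

\begin{proposition}\label{prop:K}
Let $G$ be as in Theorem \ref{thm:main}. Then a finitely generated section $K$ of $G$ has an action which is parabolic at a point $o$ with stabilizer $H$, and which satisfies the following.
\begin{enumerate}[(P1)]
\item There are $a,c\in K$ with $ao\in L$, $co\in R$ and $H\cap aHa^{-1}=H\cap cHc^{-1}=1$.
\item Every linking element $z$ satisfies $H\cap zHz^{-1}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the parabolic actions of sections $C$ of $G$ whose stabilizer $H$ is a Tararin group, take one for which $H$ has the least length. Proposition \ref{prop:par} ensures that there is one.

Let $z\in C$ satisfy $zo\in L\cup R$. The group $H\cap zHz^{-1}$ is a point stabilizer both in $H$ and in $zHz^{-1}$, so it belongs to the series of both groups. Hence it is non-trivial if and only if $z$ normalizes $H_1$. In that case we call $z$ \emph{thick}.

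There are no thick elements $a,c$ with $ao\in L$ and $co\in R$. Otherwise $H_1$ is normal in $C'=\langle H,a,c\rangle$ and fixes $C'o$ pointwise. Lemma \ref{lem:restrict} then gives a parabolic action of $C'/H_1$ with the shorter stabilizer $H/H_1$. In particular no linking element is thick, since its inverse would be thick too.

Suppose that every $z$ with $zo\in L$ is thick. Choose two such elements $z,z'$ with $z'o\in zR$. Then $z^{-1}z'$ is thick and sends $o$ into $R$, a contradiction. So some $a$ with $ao\in L$ is not thick, and similarly some $c$ with $co\in R$ is not thick. Now apply Lemma \ref{lem:restrict} to $K=\langle f,a,c\rangle$.
\end{proof}

\section{Lower bounds for F\o lner functions}\label{sec:fol}

In this section we prove the following.

\begin{proposition}\label{prop:F}
A finitely generated group $K$ with a parabolic action satisfying (P1) and (P2) satisfies (F).
\end{proposition}

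We may assume that $K$ is amenable, so that Lemma \ref{lem:prox} applies. In particular $K$ has exponential growth, because two elements mapping an interval into disjoint subintervals generate a free semigroup.

\subsection{Conventions}
Throughout, $\Phi$ is an $\eps$-F\o lner set with $\eps$ small, and $n=|\Phi|$. Implied constants may depend on finitely many fixed elements, points and intervals, but never on $\Phi$ or $\eps$. A statement holds \emph{for most $g$} if it holds for all but $O(\eps n)$ elements $g\in\Phi$.

Let $\gamma\in K$ be fixed. Since $|\Phi\gamma\setminus\Phi|=O(\eps n)$, a statement which holds for most $g$ also holds at $g\gamma$ for most $g$. Moreover $\sum_{g\in\Phi}(1_E(g\gamma)-1_E(g))=O(\eps n)$ for every $E\subset K$. Therefore:
\begin{equation}\label{eq:most}
\parbox{0.8\textwidth}{if one of the conditions $g\in E$ and $g\gamma\in E$ implies the other for most $g$, then the two are equivalent for most $g$.}
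\end{equation}
In that case we say that $E$ is \emph{almost invariant} under $\gamma$. This property passes to products and inverses of fixed elements.

For $A\subset\RR$ and $g\in K$ we set
\[
w(A)=\#\{h\in\Phi\mid ho\in A\},\qquad \mu(g)=w(\{go\}).
\]

\subsection{A counting lemma}

\begin{lemma}\label{lem:count}
Fix a constant $d$ and finitely many pairs $(z,J)$, where $z\in K$ satisfies $H\cap zHz^{-1}=1$ and $J$ is a non-degenerate interval containing $zo$. Suppose that, for every $\Phi$, most elements of $\Phi$ can be divided into at most $(\log n)^d$ families with the following properties.
\begin{enumerate}[(i)]
\item Each family is assigned one of the pairs $(z,J)$ and a number $\tau>0$, and it is subdivided into $O(n/\tau)$ classes.
\item Each of these classes $\mathcal C$ lies in a single coset $gH$ and satisfies $w\big(\bigcup_{g\in\mathcal C}gJ\big)=O(\tau)$.
\end{enumerate}
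Then $K$ satisfies (F).
\end{lemma}

\begin{proof}
Set $P=(\log n)^d$. We write $z_g,J_g,\tau_g$ for the data of the family containing $g$.

For a class $\mathcal C$, the points $gzo$ with $g\in\mathcal C$ are distinct, because $H\cap zHz^{-1}=1$. Hence $\sum_{g\in\mathcal C}\mu(gz)=O(\tau)$. Summing over all classes gives $\sum_g\mu(gz_g)=O(Pn)$. So at least half of the terms are $O(P)$. There are only finitely many $z$, and $gz\in\Phi$ for most $g$. Thus there is a constant $\theta>0$ such that at least $\theta n$ elements $h\in\Phi$ satisfy $\mu(h)=O(P)$.

For a constant $\lambda$, the classes of size less than $\tau/(\lambda P)$ contain $O(n/\lambda)$ elements in total. We choose $\lambda$ so that this number is at most $\theta n/4$. Then at least $\theta n/2$ elements $h$ satisfy $\mu(h)=O(P)$ and lie in a class of size at least $\tau_h/(\lambda P)$. That class has size at most $\mu(h)$, so $\tau_h=O(P^2)$. Hence $w(hJ_h)\le t$ for these elements, where $t=O(P^2)$.

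Let $B$ be a compact interval containing $o$ and the points $so$ for $s\in S$, and set
\[
E=\{g\in K\mid w(gB)\le t\}.
\]
By Lemma \ref{lem:prox}, for each $J$ there is $\gamma_J$ with $\gamma_JB\subset J$. The elements $h$ above satisfy $h\gamma_{J_h}\in E$, so $A=E\cap\Phi$ contains a definite proportion of $\Phi$. There is also $\gamma$ such that $\gamma B\subset B$ and $\gamma sB\subset B$ for all $s\in S$. Then $E\gamma\subset E$ and $E\gamma s\subset E$. By \eqref{eq:most}, the set $E$ is almost invariant under $S$. Hence $A$ is $O(\eps)$-F\o lner.

List the elements $g\in A$ so that $go$ is non-decreasing. If $g$ and $gs$ belong to $A$, then their positions in the list differ by at most $t$. Cut the list into consecutive blocks of length at most $\lceil t/\eps\rceil$, using a uniformly random offset. Each pair $g,gs$ is separated with probability at most $\eps$. So for some offset, some block is $O(\eps)$-F\o lner. We have shown that, for some constant $\lambda'$ and all large $x$,
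\[
\Fol_K(x/\lambda')\le x\,(\log\Fol_K(x))^{2d+1}.
\]
Since $\Fol_K$ grows at least exponentially, there is $\theta'>0$ such that $\log\Fol_K(x)\ge\Fol_K(x/\lambda')^{\theta'}$ for all large $x$. Iterating this inequality gives (F).
\end{proof}

\subsection{Crossing elements}

\begin{lemma}\label{lem:cross}
If $K$ does not satisfy (F), then there are $a,c\in K$ such that $a^{-1}$ and $c$ are linking, and
\[
f^{-1}ao\in aL,\qquad fco\in cR.
\]
\end{lemma}

\begin{proof}
Reversing the orientation of $\RR$ and replacing $f$ by $f^{-1}$ exchanges the two assertions, so it suffices to find $c$. Suppose that there is no such element. Then
\begin{equation}\label{eq:nest}
zR\subset(o,fzo]\quad\text{for every linking element }z.
\end{equation}
We verify the hypothesis of Lemma \ref{lem:count}, which gives a contradiction.

If linking elements exist, let $c$ be one of them and set $a=c^{-1}$. Otherwise take $a,c$ from (P1). Let $R_k=\{y\in R\mid y>f^kco\}$ and set
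\[
\ell(g)=w(g[ao,o)),\quad r_k(g)=w(g(o,f^kco]),\quad d_k(g)=w(gR_k),\quad r(g)=w(gR).
\]
Thus $r=r_k+d_k$. For most $g$, the numbers $\ell(g)$, $r_0(g)$ and $d_2(g)$ are positive.

We first prove a packing estimate. Let $\mathcal F\subset\Phi$ be a set on which $\ell\ge T$, $r_k\ge T$, $r\le2\rho$ and $d_{k+1}\ge D$, where $0<T\le n$ and $D>0$. We claim that
\begin{equation}\label{eq:pack}
|\mathcal Fo|=O\Big(\frac nT\cdot\frac\rho D\Big).
\end{equation}
Divide $\mathcal Fo$ into at most $n/T+1$ runs of consecutive points, so that $w((x,y))<T$ whenever $x<y$ are in the same run. Let $x=go$ and $y=g'o$ be two such points, with $g,g'\in\mathcal F$. Then $y\le gf^kco$ and $x\ge g'ao$, so $g^{-1}g'$ is linking. By \eqref{eq:nest}, we have $g'R\subset g(o,f^{k+1}co]$. Choose one element $g\in\mathcal F$ for each point of a run. The corresponding sets $gR_{k+1}$ are pairwise disjoint, and they lie in the interval $gR$ of the first point. So a run has at most $2\rho/D$ points, which proves \eqref{eq:pack}. If there are no linking elements, then each run is a single point, and $|\mathcal Fo|=O(n/T)$ without any assumption on $r$ or $d_{k+1}$.

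We sort the elements of $\Phi$ by the cases below, and by the values of $\ell,r_0,r,d_2$ rounded down to powers of two. This gives $O((\log n)^4)$ families. The classes are the intersections of a family with the cosets $gH$. Let $\rho$ be the rounded value of $r$.

\emph{Case 1: there are no linking elements, or $r_1\le r/2$.} Let $\tau$ be the rounded value of $\min(\ell,r_0)$. Take $(z,J)=(a,[ao,o))$ or $(c,(o,co])$, according to which number gives the minimum. The packing estimate with $k=0$, $T=\tau$ and $D=\rho/2$ gives $O(n/\tau)$ classes.

\emph{Case 2: linking elements exist, $r_1>r/2$ and $\ell\ge r/2$.} Let $\tau$ be the rounded value of $d_2$, and take $(z,J)=(f^3c,R_2)$. The packing estimate with $k=1$, $T=\rho/2$ and $D=\tau$ gives $O(n/\tau)$ classes.

In both cases $H\cap zHz^{-1}=1$ by (P1) or (P2). The intervals $gJ$ belonging to one class are nested, so their union has weight at most $2\tau$.

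\emph{Case 3: linking elements exist and $r_1>r/2>\ell$.} We show that only $O(\eps n)$ elements are in this case. Set
\[
E=\{g\in K\mid \ell(g)\ge r(g)/2\}.
\]
Then $Ef^{-1}\subset E$. Since $o\in cL$, there are $i,j\geq0$ such that $h=f^{-i}cf^{-j}$ satisfies $hao\le ao$. This element is linking, so $\ell(gh)\ge\ell(g)$, and $r(gh)\le r(g)$ by \eqref{eq:nest}. Hence $Eh\subset E$. By \eqref{eq:most}, the set $E$ is almost invariant under $f$ and $c$. Now an element $g$ in Case 3 is not in $E$, whereas
\[
\ell(gf^2c)\ge r_1(g)>r(g)/2\ge r(gf^2c)/2
\]
shows that $gf^2c\in E$. This completes the proof.
\end{proof}

\subsection{Binary labels}\label{subsec:labels}
For integers $x,y\ge0$, let $\delta(x,y)$ be the least $k\geq 0$ such that $\lfloor x/2^k\rfloor=\lfloor y/2^k\rfloor$. We use two elementary properties:
\begin{align*}
\delta(x,z)&=\max(\delta(x,y),\delta(y,z))&&\text{if }x\le y\le z,\\
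\delta(x,y)&\ne\delta(y,z)&&\text{if }x<y<z.
\end{align*}

A \emph{labeling} is a family of non-decreasing maps $m_g\colon I\to\{0,\dots,N\}$ indexed by $g\in K$. We write $\delta_g(x,y)=\delta(m_g(x),m_g(y))$. Given a compact interval $Y\subset I$ and points $p^*\in L$ and $q^*\in R$, we consider the following conditions:
\begin{enumerate}[(a)]
\item $m_{gf}=m_g\circ f$ on $Y$ for most $g$;
\item $m_g(p^*)<m_g(o)<m_g(q^*)$ for most $g$.
\end{enumerate}

Fix a finite set of pairs $(p,q)\in L\times R$. We call $g$ \emph{ascending} if $\delta_g(p,o)<\delta_g(o,q)$ for all of these pairs, and \emph{descending} if the opposite strict inequality holds for all of them. Only finitely many pairs occur in each argument below, and we always assume that they belong to the fixed set.

\begin{lemma}\label{lem:type}
Suppose that (a) and (b) hold, with $Y$ large enough and $p^*,q^*$ close enough to $o$. Then most $g$ are ascending or descending, and $g$ and $gf$ have the same type for most $g$.

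Suppose in addition that $z$ is linking, and that $m_{gz}=m_g\circ z$ on a fixed neighborhood of $[z^{-1}o,o]$ for most $g$. Then $g$ and $gz$ have the same type for most $g$.
\end{lemma}

\begin{proof}
Let $E(p,q)$ be the set of $g$ with $\delta_g(p,o)<\delta_g(o,q)$. This set grows when $p$ or $q$ moves to the right. Choose a pair $(p_1,q_1)$ and $k>0$ such that all the fixed pairs lie coordinatewise between $(p_1,q_1)$ and $(f^kp_1,f^kq_1)$.

By (a), for most $g$ we have $g\in E(f^kp_1,f^kq_1)$ if and only if $gf^k\in E(p_1,q_1)$. By \eqref{eq:most}, the sets $E(p_1,q_1)$ and $E(f^kp_1,f^kq_1)$ agree for most $g$, and hence so do all the sets between them. For most $g$ outside these sets, (b) gives the opposite strict inequality. Including a pair $(p,q)$ together with $(fp,fq)$ shows that the type is almost invariant under $f$.

For the second assertion, take $p<o$ close to $o$ and $q>zo$ close to $zo$. For most $g$ such that $gz$ is ascending,
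\[
\delta_g(p,o)\le\delta_g(p,zo)<\delta_g(zo,q)\le\delta_g(o,q),
\]
so $g$ is ascending. Now apply \eqref{eq:most}.
\end{proof}

The \emph{rank labeling} is defined by $m_g(y)=m(gy)$, where $m(y)=w((-\infty,y])$. It has $N=n$ and satisfies $m_{gz}=m_g\circ z$ wherever both sides are defined. It satisfies (b) for every $p^*$ and $q^*$, because the orbit of $o$ is dense.

\subsection{Elements close to the identity}
Assume from now on that $K$ does not satisfy (F). Take $a,c$ as in Lemma \ref{lem:cross}, and set $p_i=f^iao$ and $q_i=f^ico$ for $i\in\ZZ$. For $M\ge2$, let $t_0<t_1<\dots<t_{4M+2}$ be the sequence
\[
p_{-M}<\dots<p_M<o<q_{-M}<\dots<q_M.
\]

\begin{lemma}\label{lem:near}
For every $M\geq 2$ there is $e\in K$ such that $eo>o$ and
\begin{equation}\label{eq:near}
t_{i-1}<e^{\pm1}t_i<t_{i+1}\qquad(0<i<4M+2).
\end{equation}
\end{lemma}

\begin{proof}
Write $t_i=\gamma_io$, where $\gamma_i$ is the appropriate element $f^ka$, $1$ or $f^kc$. By Lemma \ref{lem:cross}, each $\gamma_{i-1}^{-1}\gamma_i$ is linking. Apply Lemma \ref{lem:type} to the rank labeling. For most $g$, all the elements $g\gamma_i$ have the same type. Hence the sequence
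\[
\Delta_i(g)=\delta_g(t_{i-1},t_i)\qquad(1\le i\le4M+2)
\]
is strictly monotone for most $g$. We sort these $g$ into families according to this sequence. There are $O((\log n)^{4M+2})$ families.

Consider a family with $\Delta_1<\Delta_2<\cdots$. Set $\tau=2^{\Delta_1}$ and $(z,J)=(\gamma_1,(t_0,t_1])$. By (P2), we have $H\cap zHz^{-1}=1$. Subdivide the family into $O(n/\tau)$ classes according to the value of $\lfloor m_g(t_0)/\tau\rfloor$. For $g$ in a given class, the ranks $m_g(t_0)$ and $m_g(t_1)$ lie in a fixed interval of length $\tau$. So the union of the intervals $gJ$ has weight at most $\tau$.

Let $g,g'$ be in the same class. For each $i\geq1$, the ranks $m_g(t_0)$ and $m_{g'}(t_0)$ lie in the same dyadic interval of length $2^{\Delta_i}$. The ranks of $gt_{i-1}$ and $g't_{i-1}$ lie in its lower half, and the ranks of $gt_i$ and $g't_i$ lie in its upper half. Thus $g't_{i-1}<gt_i$ and $gt_{i-1}<g't_i$, which means that $e=g^{-1}g'$ satisfies \eqref{eq:near}. The families with a decreasing sequence are treated in the same way, using $(z,J)=(\gamma_{4M+2},(t_{4M+1},t_{4M+2}])$.

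If every element satisfying \eqref{eq:near} fixed $o$, then each class would lie in a coset of $H$, and Lemma \ref{lem:count} would give (F). So one of these elements moves $o$, and we take it or its inverse.
\end{proof}

\subsection{Iterated logarithms}
Fix $M\geq2$ and an element $e$ as in Lemma \ref{lem:near}. Then $e$ is linking and
\[
p_M<e^{-1}o<o<eo<q_{-M}.
\]
For $j\geq 0$ with $4j+1\le M$, set
\[
D_j=[p_{-M+1+4j},\,q_{M-1-4j}].
\]
This interval contains $[p_0,q_0]$. In particular it contains a neighborhood of $[e^{-1}o,o]$, as well as the points $f^{\pm1}e^{-1}o$ and $e^{-1}f^{\pm1}eo$. Set $N_0=n$ and $N_{j+1}=\lceil\log_2(N_j+1)\rceil$.

\begin{lemma}\label{lem:iterate}
Let $4j+1\le M$. For every choice of $Y$, $p^*$ and $q^*$, each $\Phi$ has a labeling with values in $\{0,\dots,N_j\}$ which satisfies (a), (b) and
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $m_{ge}=m_g\circ e$ on $D_j$ for most $g$.
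\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ we use the rank labeling. Assume the statement for $j$, and let $4(j+1)+1\leq M$. Given $Y,p^*,q^*$, take a labeling $m_g$ provided by the statement for $j$, with a much larger interval and with points much closer to $o$. The argument below uses finitely many pairs and finitely many powers of $f$, so these data can be chosen independently of $\Phi$. By Lemma \ref{lem:type}, for most $g$, the element $g$ and any fixed finite list of its right multiples by words in $e$ and $f$ have the same type.

Choose $k_0$ such that $p_{k_0+3}$ lies to the left of $Y\cup D_0\cup\{p^*\}$, and set $x_0=p_{k_0}$. For ascending $g$, define
\[
m'_g(y)=\delta_g(x_0,y)\ \text{ if } y\ge x_0,\qquad m'_g(y)=0\ \text{ if } y\le x_0.
\]
For descending $g$, we use the mirror image of this definition. That is, we set $m'_g(y)=N_{j+1}-\delta_g(y,x_1)$ for $y\le x_1$ and $m'_g(y)=N_{j+1}$ for $y\geq x_1$, where $x_1\in R$ is far to the right. For the remaining $g$, set $m'_g=0$. These maps are non-decreasing and take values in $\{0,\dots,N_{j+1}\}$. We verify (a), (b) and (c) for most ascending $g$. The descending case is symmetric, with the points $f^ieo$ and $q_i$ in place of the points $z_i$ and $p_i$ below.

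Let $z_i=f^ie^{-1}o$. The element $ge^{-1}$ is ascending, and $z_{-1},z_0,z_1\in D_j$. So (c) gives $\delta_g(z_{-1},z_0)<\delta_g(z_0,z_1)$. Applying this to $gf^i$ and using (a), we obtain
\begin{equation}\label{eq:comb}
\delta_g(z_{i-1},z_i)<\delta_g(z_i,z_{i+1})
\end{equation}
for all $i$ in any fixed finite range. Each interval $[p_k,p_{k+2})$ contains two consecutive points $z_i,z_{i+1}$. If $x_0\le x\le p_k$ and $y\ge p_{k+2}$, then \eqref{eq:comb} gives $\delta_g(x,z_i)<\delta_g(z_i,y)$. Hence $\delta_g(x,y)=\delta_g(z_i,y)$, which does not depend on $x$. Therefore, for $k_0<k\leq0$,
\begin{equation}\label{eq:base}
m'_g(y)=\delta_g(x,y)\quad\text{whenever } x_0\le x\le p_k\text{ and } y\ge p_{k+2}.
\end{equation}

For $y\in Y$, we have $m'_{gf}(y)=\delta_g(fx_0,fy)=m'_g(fy)$ by \eqref{eq:base} with $k=k_0+1$. This proves (a).

Choose $i$ with $z_i\ge p^*$. By \eqref{eq:comb},
\[
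m'_g(p^*)\le\delta_g(x_0,z_i)<\delta_g(z_i,z_{i+1})\le m'_g(o).
\]
Since $g$ is ascending, we also have $m'_g(o)=\delta_g(x_0,o)<\delta_g(o,q^*)\le m'_g(q^*)$. This proves (b).

Finally, let $p_k$ be the left endpoint of $D_j$, and let $y\in D_{j+1}$, so that $y\ge p_{k+4}$. By \eqref{eq:near}, we have $p_{k-1}<ep_k<p_{k+1}$ and $ey>p_{k+3}$. Using \eqref{eq:base} at $ge$, then (c) for $m$, and then \eqref{eq:base} at $g$, we get
\[
m'_{ge}(y)=\delta_{ge}(p_k,y)=\delta_g(ep_k,ey)=m'_g(ey).
\]
This proves (c) on $D_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Suppose that $K$ does not satisfy (F). Fix $j\ge1$, let $M=4j+1$, and take $e$ as in Lemma \ref{lem:near}. Choose $q\in R$ with $q<eo<fq$. Then $q^*=e^{-1}fq$ lies in $R\cap D_j$. Take a labeling as in Lemma \ref{lem:iterate} with this $q^*$ and with $q\in Y$. For most $g$ we have $gf\in\Phi$ and
\[
m_g(q)\le m_g(eo)=m_{ge}(o)<m_{ge}(q^*)=m_g(fq)=m_{gf}(q).
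\]
The labels take at most $N_j+1$ values. So for each $g\in\Phi$, one of the elements $g,gf,\dots,gf^{N_j}$ is among the $O(\eps n)$ exceptional elements of $\Phi$. It follows that $n\le(N_j+1)\cdot O(\eps n)$, and hence $N_j+1$ is at least a constant multiple of $1/\eps$.

By the definition of $N_j$, this gives $n\ge\exp_{j-1}(1/\eps)$ for all small $\eps$. Since $j$ is arbitrary, $K$ satisfies (F), which is a contradiction.
\end{proof}

\section{Proofs of the main results}

\subsection{Isolated left orders}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:K} and \ref{prop:F}, a finitely generated section $K$ of $G$ satisfies (F). The group $K$ is a quotient of a finitely generated subgroup of $G$. That subgroup satisfies (F), and so does $G$ if it is finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
No finitely generated subgroup of $G$ satisfies (F). If $LO(G)$ is infinite, then it has no isolated point by Theorem \ref{thm:main}. Being compact, metrizable and totally disconnected, it is a Cantor set.
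\end{proof}

\subsection{Isolated circular orders}

\begin{proof}[Proof of Theorem \ref{thm:circ}]
Consider the dynamical realization on $S^1$ of an isolated circular order on $G$, with base point $x$ (see \cite{MR}). The group $G$ is amenable, so it preserves a probability measure $\nu$. The rotation number is then a homomorphism $G\to\RR/\ZZ$, and its kernel $N$ fixes the support of $\nu$ pointwise. If $N$ is trivial, then $G$ is abelian.

Otherwise $x$ lies in a complementary interval of the support, because its stabilizer is trivial. The stabilizer of this interval is $N$. Hence the circular order is the lexicographic extension of the circular order on $G/N\subset\RR/\ZZ$ by a left order on $N$. Varying the left order gives a continuous injection $LO(N)\to CO(G)$ whose image contains the given circular order. So $N$ has an isolated left order. By Corollary \ref{cor:main}, it is a Tararin group, and hence solvable. Since $G/N$ is abelian, $G$ is solvable.
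\end{proof}

\end{document}
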